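# The irreducible holonomy algebras of torsion-free connections on odd supermanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which irreducible subalgebras of $\mathfrak{gl}(n,\mathbb C)$ are holonomy algebras of torsion-free connections on $\mathbb C^{0|n}$, and which of them occur for non-symmetric connections. This is the purely odd counterpart of the complex Merkulov–Schwachhöfer classification. One holonomy algebra, $\mathfrak{sp}_6$ acting on $\Lambda^2_0\mathbb C^6$, is missing from Galaev's list of candidates, while the candidate $\mathfrak{spin}_{12}$ never occurs.

## 1. Introduction

Let $V$ be a complex vector space with $\dim V\ge2$, and let $\mathfrak g\subset\mathfrak{gl}(V)$. A *skew-curvature tensor* is a symmetric bilinear map $R:V\times V\to\mathfrak g$ such that
$$R(u,v)w+R(v,w)u+R(w,u)v=0.\tag{1}$$
With $R(v)=R(v,v)$, this says $R(v)v=0$. The algebra $\mathfrak g$ is *skew-Berger* if the values of such tensors span it. The holonomy algebra of a torsion-free connection on the odd supermanifold $\Pi V$ is skew-Berger [G1].

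**Previous results.** The main theorem of [G2] gives a table of irreducible skew-Berger algebras with 24 entries. It excludes entries 23–24 as holonomy algebras and shows that entries 19–22 force $\nabla R=0$. Whether entries 1–18 force $\nabla R=0$ is left open. Galaev later listed the real candidates for odd Riemannian supermanifolds [G3], and a class of candidates in positive even dimension [G4]. Symmetric examples come from simple Lie superalgebras. I know of no earlier determination of which candidates occur.

In the following table, sums of two simple or classical algebras act on the tensor product of the indicated or standard modules.

| | Algebra and representation |
|---|---|
| A1 | $\mathfrak{gl}_n$ $(n\ge2)$, $\mathfrak{sl}_n$ and $\mathfrak{so}_n$ $(n\ge3)$, $\mathbb C\oplus\mathfrak{sp}_{2n}$ $(n\ge2)$; $\mathfrak{sl}_n$ on $S^2\mathbb C^n$ $(n\ge3)$ or $\Lambda^2\mathbb C^n$ $(n\ge5)$; adjoint representations of simple algebras; $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$ $(n\ge3)$; $\mathbb C\oplus\mathfrak{sl}_n\oplus\mathfrak{sl}_m$ $(n>m\ge2)$ |
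| A2 | $\mathfrak{sp}_{2n}$ $(n\ge2)$; $\mathfrak{sl}_n\oplus\mathfrak{sl}_m$ $(n>m\ge2)$ |
| A3 | $\mathfrak{so}_n\oplus\mathfrak{sl}_2$ $(n\ge5)$ |
| A4 | $\mathfrak g_2$ on $\mathbb C^7$; $\mathfrak{spin}_7$ on $\mathbb C^8$; $\mathfrak{sp}_{2n}\oplus\mathfrak{sl}_2$ $(n\ge2)$ |
| A5 | $\mathfrak{sp}_6$ on $\Lambda^2_0\mathbb C^6$ |
| A6 | $\mathfrak{sl}_6$ on $\Lambda^3\mathbb C^6$; $\mathfrak{sp}_6$ on $\Lambda^3_0\mathbb C^6$ |
| A7 | $\mathfrak{gl}_5$ on $\Lambda^2\mathbb C^5$ |
| A8 | $\mathfrak{spin}_{10}$ and $\mathbb C\oplus\mathfrak{spin}_{10}$ on $\mathbb C^{16}$; $\mathfrak e_6$ on $\mathbb C^{27}$ |
| B | $\mathfrak{sl}_2$; $\mathfrak{so}_n\oplus\mathfrak{sl}_2$ $(n=3,4)$; $\mathfrak{so}_n\oplus\mathfrak{sp}_{2m}$ $(n\ge3,\ m\ge2)$; $\mathfrak g_2\oplus\mathfrak{sl}_2$; $\mathfrak{spin}_7\oplus\mathfrak{sl}_2$ |
| C | $\mathfrak{spin}_{12}$ on $\mathbb C^{32}$; $\mathfrak{so}_n\oplus\mathfrak{sl}_m$ $(n,m\ge3)$; $\mathfrak{sp}_{2n}\oplus\mathfrak{sl}_m$ $(n\ge2,\ m\ge3)$ |

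List A is the union of A1–A8.

**Theorem 1.** Let $\mathfrak g\subset\mathfrak{gl}(V)$ be irreducible.

1. $\mathfrak g$ is skew-Berger if and only if it is in A, B or C.
2. $\mathfrak g$ is the holonomy algebra of a torsion-free connection on $\Pi V$ if and only if it is in A or B.
3. The connection can be chosen with $\nabla R\neq0$ if and only if $\mathfrak g$ is in A.

Parts 2 and 3 are the main new results. Part 1 corrects [G2]: the representation A5 belongs to case (xviii) of the proof there, which is listed but not treated. (The main table of [G2] also omits $\mathfrak{gl}_2$, which does appear elsewhere in that paper.) We therefore prove part 1 without using that table.

**Corollary 2.** Let $\mathfrak h\subset\mathfrak{gl}(n,\mathbb R)$, $n\ge2$, be absolutely irreducible, with complexification not in A8. Then $\mathfrak h$ is the holonomy algebra of a torsion-free connection on $\mathbb R^{0|n}$ if and only if its complexification is in A or B.

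Thus, among the exceptional candidates in [G3], the algebras $\mathfrak{sl}(6,\mathbb R)$, $\mathfrak{su}(1,5)$, $\mathfrak{su}(3,3)$ and $\mathfrak{sp}(6,\mathbb R)$ occur, while the three real forms of $\mathfrak{spin}_{12}$ do not. We do not claim a full real classification.

Our existence criterion is an odd version of Spencer's formal integrability theory. Its obstructions are syzygies of a module studied in invariant theory [PY]. Koszul homology plays a similar role in the pure spinor formalism [EHSW]. The weight arguments of §6 follow the method of [Sch, G2].

## 2. Notation and quoted results

An irreducible $\mathfrak g$ equals $\mathfrak g_s$ or $\mathbb C\oplus\mathfrak g_s$, with $\mathfrak g_s$ semisimple. Let $G$ be the connected group of $\mathfrak g_s$, let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak g_s$, and put $S=\mathbb C[V]$. Consider the graded $S$-module
$$N=N(\mathfrak g)=\{f\in S\otimes\mathfrak g:\ f(v)v=0\text{ for all }v\}.$$
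Then $N_1$ is the first skew-prolongation and $N_2$ is the space of skew-curvature tensors. The values of $N_2$ span an ideal of $\mathfrak g$. The kernel of $V^*\otimes N_2\to N_3$ consists of the *linear syzygies*. It is the solution space of the second Bianchi identity.

We quote four results.

**(Q1)** [G1] The holonomy algebra on $\Pi V$ is generated by the values at the origin of all $\nabla^rR$. For a torsion-free connection it is skew-Berger, and if it has no linear syzygies then $\nabla R=0$. If $\nabla R=0$, the holonomy algebra annihilates $R(0)$ and is spanned by its values.

**(Q2)** ([Ka]; see [G2, §§4–5].) Invariant tensors in $N_2$ whose values span an irreducible $\mathfrak g$ are the odd brackets of simple Lie superalgebras $\mathfrak g\oplus\Pi V$. These are $\mathfrak{osp}(n|2m)$ with $n\ne2$, $\mathfrak{psq}(n)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$. Moreover, $N_1=0$ for $\mathfrak g_2$, $\mathfrak{spin}_7$ and $\mathbb C\oplus\mathfrak{spin}_{10}$, and $\dim N_1=15$ for A7.

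**(Q3)** [AVE, SK] An irreducible simple $\mathfrak g_s$ with non-zero generic stabilizer has $\dim V\le\dim\mathfrak g_s$. The linear algebras satisfying this inequality are:

- adjoint representations, and standard representations of $\mathfrak{sl}$, $\mathfrak{so}$, $\mathfrak{sp}$;
- $\mathfrak{sl}_n$ on $S^2$ and $\Lambda^2$, and on $\Lambda^3$ for $n=6,7,8$;
- $\mathfrak{sp}_{2n}$ on $\Lambda^2_0$, and $\mathfrak{sp}_6$ on $\Lambda^3_0$;
- $\mathfrak{spin}_n$ for $n=7$ and $9\le n\le14$;
- the smallest representations of $\mathfrak g_2,\mathfrak f_4,\mathfrak e_6,\mathfrak e_7$.

All have non-constant polynomial invariants, except standard $\mathfrak{sl}$ and $\mathfrak{sp}$, $\Lambda^2\mathbb C^n$ with $n$ odd, and $\mathfrak{spin}_{10}$.

**(Q4)** ([EH]; see also [KS].) Let $I$ be generated by the partial derivatives of the $E_6$-invariant cubic on $\mathbb C^{27}$. The minimal free resolution of $S/I$ has these generators:

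| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| number | 1 | 27 | 78 | 351 | 650 | 351, 351 | 650 | 351 | 78 | 27 | 1 |
| degree | 0 | 2 | 3 | 5 | 6 | 7, 8 | 9 | 10 | 12 | 13 | 15 |

We also use standard representation theory, including the Borel–Weil–Bott theorem and Kostant's theorem that Cartan product rings are defined by quadrics.

**Lemma 3.** (a) If $R\in N_2$, then $R(v)$ acts as zero on $V/\mathfrak gv$.

(b) If $\mathfrak g_s$ has a non-constant invariant, then $N(\mathbb C\oplus\mathfrak g_s)=N(\mathfrak g_s)$.

*Proof.* (a) By (1), $R(v)w=-2R(v,w)v$. (b) Apply the differential of a homogeneous invariant to $f(v)v=0$. ∎

Call $R\in N_2$ *full* if its values generate $\mathfrak g$ as a Lie algebra. This is a Zariski open condition. A subalgebra of $\mathbb C\oplus\mathfrak g_s$ that projects onto both summands is the whole algebra. The same holds for a sum of two non-isomorphic simple algebras.

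## 3. An existence criterion

The differential forms on $\Pi V$ form the algebra $\Lambda\otimes S$. Here $\Lambda=\Lambda V^*$ has odd generators $\xi^i$, and $S$ has even generators $x^i=d\xi^i$. The differential $d=\sum x^i\partial/\partial\xi^i$ is the Koszul differential. It preserves the total degree in $(\xi,x)$ and is exact in positive total degree.

A $\mathfrak g$-connection is given by a coframe $\theta=x+\cdots\in\Lambda^{\rm even}\otimes S_1\otimes V$ and a form $\omega\in\Lambda^{\rm odd}\otimes S_1\otimes\mathfrak g$. Its torsion and curvature are
$$T=d\theta+\omega\theta,\qquad \Omega=d\omega+\omega^2=R(\theta).$$
Its holonomy algebra lies in $\mathfrak g$, and equals $\mathfrak g$ if $R(0)$ is full. If in addition $R(0)$ is not $\mathfrak g$-invariant, then $\nabla R\ne0$ by (Q1).

Let $M\subset N$ be a graded $\mathfrak g$-stable $S$-submodule. For $k\ge2$ put
$$\mathcal O_k(M)=\operatorname{Tor}^S_{2k-3}(M,\mathbb C)_{2k}.$$
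This is the middle cohomology of
$$\Lambda^{2k-2}\otimes M_2\xrightarrow{d}\Lambda^{2k-3}\otimes M_3\xrightarrow{d}\Lambda^{2k-4}\otimes M_4.$$

**Proposition 4.** Let $h\in\mathfrak g_s$ be semisimple with real eigenvalues, and let $R_0\in M_2$ be a sum of $h$-eigenvectors with eigenvalues $\ge c$. Suppose that for every $k\ge2$ all eigenvalues of $h$ on $\mathcal O_k(M)$ are $<kc$. Then there is a torsion-free $\mathfrak g$-connection with $R(0)=R_0$.

In particular, if all $\mathcal O_k(M)$ vanish, every element of $M_2$ is realized (take $h=0$, $c=0$). We then call $M$ *unobstructed*.

*Proof.* Assign order $k$ to $\mathfrak g$-valued forms of total degree $2k$ and to $V$-valued forms of total degree $2k+1$. We construct $\theta$, $\omega$ and $R\in\Lambda^{\rm even}\otimes M_2$ so that $T$ and $Z=\Omega-R(\theta)$ vanish. All terms of order $k$ will be sums of $h$-eigenvectors with eigenvalues $\ge kc$. Products respect this condition, and $d$ commutes with $h$.

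Let $D=d+\omega$. Since $R(\theta)\theta=0$ and $D\Omega=0$,
$$DT=Z\theta,\qquad DZ=-b(\theta)-2R(\theta,T).\tag{2}$$
Here $b=\sum x^i\nabla_iR\in\Lambda\otimes M_3$, where $\sum\theta^i\nabla_iR$ is the covariant differential of the $M_2$-valued function $R$.

Start with $\theta=x$, $\omega=0$, $R=0$. Suppose that $T$ and $Z$ vanish in orders $<k$. By (2), $b(\theta)=-dZ_k$ up to terms of order $>k$. The substitution $x\mapsto\theta$ does not change lowest-order terms, so $dZ_k\in\Lambda^{2k-3}\otimes M_3$.

For $k\ge2$, the class of this cocycle in $\mathcal O_k(M)$ is zero by the eigenvalue hypothesis. Hence $dZ_k=dr_k$ for some $r_k\in\Lambda^{2k-2}\otimes M_2$. For $k=1$ we have $Z_1=0$, and we take $r_1=R_0$.

By exactness, $r_k-Z_k=d\omega_k$ for some $\omega_k$. Add $r_k$ to $R$ and $\omega_k$ to $\omega$. Now $Z$ vanishes through order $k$, and $T$ still vanishes below order $k$.

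The first identity in (2) gives $dT_k=0$, so $T_k=-d\theta_k$ for some $\theta_k$. Adding $\theta_k$ to $\theta$ removes $T_k$ and changes $Z$ only in orders $>k$. The induction ends because $\Lambda$ is finite-dimensional. ∎

**Lemma 5.** Let $\mathfrak g$ be semisimple and let $K\subset N_2$ be a $\mathfrak g$-submodule. Suppose that
$$0\to F\xrightarrow{\psi}S(-3)\otimes L\xrightarrow{\varphi}S(-2)\otimes K\to S\otimes\mathfrak g$$
is a complex of graded free modules, with $\varphi$ equivariant, that is exact at a general point of $V$. Suppose also that:

- $\psi_v$ is injective outside a set of codimension $\ge3$;
- $\varphi_v$ has its generic rank at some point where all homogeneous invariants of positive degree vanish.

Then $SK$ is unobstructed.

*Proof.* A divisor along which the rank of $\varphi$ drops would be the zero set of a homogeneous invariant. So the rank drops only in codimension $\ge2$. By the Buchsbaum–Eisenbud criterion [Ei, Theorem 20.9], the complex resolves $SK$. Thus $\operatorname{Tor}_1(SK,\mathbb C)$ lies in degree 3, and $\operatorname{Tor}_i(SK,\mathbb C)=0$ for $i\ge3$. ∎

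## 4. Realization of A1–A6 and B

In each case we find a space $K\subset N_2$, all of whose elements are realized, that contains a full element. For list A it also contains a non-invariant element, so a general element has both properties.

**A1.** For $\varphi_i\in N_1$, take $\theta=x$ and $\omega=\sum\xi^i\varphi_i(x)$. This connection is torsion-free, with $R_0(v)=\sum v^i\varphi_i(v)$. So every element of $K=V^*N_1$ is realized. The product of two highest weight vectors is a non-invariant element of $K$.

We have $R_0(e_i)=\varphi_i(e_i)$, where $(e_i)$ is an arbitrary basis. A general tuple of $\dim V$ vectors is a basis. It therefore suffices to find at most $\dim V$ elements of $Y=\{\varphi(v):\varphi\in N_1,\ v\in V\}$ generating $\mathfrak g_s$, and, if $\mathfrak g$ has a centre, an element of $Y$ with non-zero trace. Use the following maps $\varphi(v)$:

- $v^iE_{kj}-v^jE_{ki}$ for $\mathfrak{gl}_n$, and the same with $i,j,k$ distinct for $\mathfrak{sl}_n$;
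- $\iota_v\eta$, with $\eta$ a 3-form, for $\mathfrak{so}_n$;
- $v\odot a-\sigma(a,v)I$ for $\mathbb C\oplus\mathfrak{sp}(V,\sigma)$, where $(v\odot a)z=\sigma(v,z)a+\sigma(a,z)v$;
- $vc$ for symmetric or skew matrices $v$, with $c$ of the opposite symmetry;
- $\operatorname{ad}v$ for adjoint representations;
- $(vc,cv)$ for $n\times m$ matrices $v$, where a pair $(A,B)$ acts by $v\mapsto Av-vB$. Its trace on $V$ is $(m-n)\operatorname{tr}(vc)$.

For $\mathfrak{so}_n$, the set $Y$ contains the generators $e_i\wedge e_{i+1}$. In the other cases it contains all root vectors. A simple algebra of rank $r$ is generated by $r+1$ root vectors, those of the simple roots and the lowest root. The required count and the trace condition follow.

**A2.** The formulas above give $\varphi_a\in N_1(\mathbb C\oplus\mathfrak g)$ with $\operatorname{tr}\varphi_a=a$, for each $a\in V^*$. For skew $\beta:V\to V^*$, take $\theta=x$ and $\omega=\varphi_{\beta\xi}(x)$. Then $\operatorname{tr}\Omega=\beta(x,x)=0$, so the holonomy algebra lies in $\mathfrak g$. Here $K$ consists of the tensors $R_0(v)=\varphi_{\beta v}(v)$, and a general one is not invariant.

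For $\mathfrak{sp}_{2n}$, the choice $\beta=\sigma$ gives a multiple of $v\odot v$, which is full.

For $\mathfrak{sl}_n\oplus\mathfrak{sl}_m$, let $\beta$ pair the matrix unit $E_{ia}$ with $E_{i+1,a}$ for $i<n$, where $a\in\{1,2\}$ and $a\equiv i\pmod 2$. These pairs are disjoint, and the values of $R_0$ on them are Chevalley generators of $\mathfrak{sl}_n$, up to scale. The same works for $\mathfrak{sl}_m$. So for general $\beta$ the generated subalgebra projects onto both factors, and $R_0$ is full.

**B and A3.** By (Q2), each of these algebras has a full invariant tensor $R_*$. The module $SR_*$ is free, hence unobstructed.

For $\mathfrak{so}_n\oplus\mathfrak{sl}_2$ write $v=(v_1,v_2)$. Each 4-form $\eta$ on $\mathbb C^n$ gives the tensor $\iota_{v_1}\iota_{v_2}\eta\in\mathfrak{so}_n$. Put $K=\mathbb CR_*\oplus\Lambda^4\mathbb C^n$. Then $SK=SR_*\oplus M'$, where $M'$ is the image of
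$$S(-2)\otimes\Lambda^4\mathbb C^n\to S\otimes\Lambda^2\mathbb C^n.$$
This is the only non-linear map in the acyclic Eagon–Northcott type complex $\mathcal C^2$ of the generic $2\times n$ matrix [Ei, Theorem A2.10]. So $M'$ has a linear resolution, and $SK$ is unobstructed. For $n\ge5$, $K$ contains non-invariant elements.

**A4.** The brackets of $G(3)$, $F(4)$ and $\mathfrak{osp}(4|2n)$ give an equivariant surjection $\circ:\Lambda^2V\to\mathfrak g$ with
$$(w\circ v)v=(v,v)w-(w,v)v.$$
As in [G2, Theorem 4.1], let $K\cong\mathfrak g$ consist of the tensors $R_A(v)=(v,v)A-(Av)\circ v$.

Take $L=V$, $\varphi_v(w)=w\circ v$ and $\psi_v(1)=v$. The displayed identity gives exactness when $(v,v)\ne0$. Up to a non-zero factor on each simple ideal, $\varphi_v$ is the transpose of $A\mapsto Av$, so its rank is $\dim\mathfrak gv$. In all three cases the null quadric has a dense orbit. Lemma 5 applies.

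Let $A\in\mathfrak t$ separate the weights of $V$, which have multiplicity one. For weight vectors $u,w$ of weights $\lambda,\nu$ with $\lambda+\nu\ne0$,
$$2R_A(u,w)=(\nu-\lambda)(A)\,u\circ w.$$
These values include all root vectors, so $R_A$ is full.

**A5.** View $V$ as the traceless self-adjoint operators $X$ on symplectic $\mathbb C^6$. Each satisfies its Pfaffian characteristic equation
$$p(X)=X^3+a(X)X+b(X)I=0,\qquad a(X)=-\tfrac14\operatorname{tr}X^2.$$
For $A\in\mathfrak{sp}_6$ define
$$R_A(X)=X^2A+XAX+AX^2+a(X)A\in\mathfrak{sp}_6.$$
Then $[X,R_A(X)]=[p(X),A]=0$, so $R_A\in N_2$. Let $K$ consist of these tensors.

Take $L=V$ and $\varphi_X(Y)=[X,Y]$. Let $\psi_X$ have columns $X$ and $(X^2)_0$, where the subscript denotes the traceless part. A general $X$ has distinct eigenvalues $x_1,x_2,x_3$ on three orthogonal planes. In this block decomposition, $R_A(X)=\sum p'(x_i)A_{ii}$. Exactness at $X$ follows.

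If $\psi_X$ is not injective, then $X$ satisfies a quadratic equation. It is then a scalar plus an operator of rank $\le2$. This locus has dimension 9 in the 14-dimensional space $V$.

For the second condition of Lemma 5, take the nilpotent element $X=J\otimes I_2$ on $\mathbb C^3\otimes\mathbb C^2$, with $J$ a self-adjoint Jordan block. Its self-adjoint centralizer is $\mathbb C[J]\otimes I_2$. So $\varphi_X$ has the generic rank 12, and the lemma applies.

If $Y=u\wedge u'$ has rank two, the block formula gives $R_A(Y_0)=YAY$. Take $A$ invertible, and $u,u'$ orthonormal for the symmetric form $\sigma(A\cdot,\cdot)$. Then $YAY$ is a non-zero multiple of $u^2+u'^2\in S^2\mathbb C^6=\mathfrak{sp}_6$. Such elements span $\mathfrak{sp}_6$, so $R_A$ is full.

**A6.** These representations are symplectic. Let $\mu:V\to\mathfrak g$ be the quadratic moment map. Up to scale, a general vector is conjugate to $v=e_{123}+e_{456}$, and $\mu(v)$ is a non-zero multiple of $J=\operatorname{diag}(I_3,-I_3)$. Let $K$ consist of the maps
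$$R_B(v)=(B\mu(v)+\mu(v)B)_0,$$
where $B$ is traceless, and also self-adjoint in the case of $\mathfrak{sp}_6$. At the above $v$, this matrix is block diagonal with traceless blocks, so it annihilates $v$. Hence $K\subset N_2$.

The vector $v_0=e_{423}+e_{153}+e_{126}$ satisfies $Jv_0=v_0$, so all homogeneous invariants of positive degree vanish on it.

For $\mathfrak{sp}_6$, take $F=0$, $L=(\mathbb C^6)^*$ and $\varphi_v(\alpha)=\iota_\alpha v$. At the general point, the image consists of the off-diagonal $B$, which form the kernel of $B\mapsto R_B(v)$. The map $\varphi_{v_0}$ is injective.

For $\mathfrak{sl}_6$, take $L=V$ and $\varphi_v(w)=\mu(v,w)$, and let $\psi_v(1)$ be the symplectic gradient of the quartic invariant. At the general point, the kernel of $B\mapsto R_B(v)$ is
$$(\mathfrak{sl}_3\oplus\mathfrak{sl}_3)^\perp=\mathfrak g_v^\perp=\operatorname{im}\varphi_v,$$
of dimension 19. Also $\ker\varphi_v=(\mathfrak gv)^\perp=\operatorname{im}\psi_v$. The orbit of $v_0$ has dimension 19, and the singular locus of the quartic has dimension 15 [Do].

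So Lemma 5 applies in both cases. Finally, $\mu(V)$ spans $\mathfrak g$, and for general diagonal $B$ the map $\mu\mapsto B\mu+\mu B$ multiplies each root vector by a non-zero number. Hence $R_B$ is full.

## 5. Realization of A7 and A8

### 5.1 Curvature tensors

Let $\mathfrak l=\mathfrak l_{-1}\oplus\mathfrak l_0\oplus\mathfrak l_1$ be $\mathfrak e_6$ or $\mathfrak e_7$, graded so that $[\mathfrak l_0,\mathfrak l_0]$ is $\mathfrak{spin}_{10}$ or $\mathfrak e_6$. Put $V=\mathfrak l_{-1}$ and $V^*=\mathfrak l_1$. For $a,b\in V^*$ define
$$R_{a\wedge b}(v)=[[v,a],[v,b]].$$
Applying $(\operatorname{ad}v)^3$ to $[a,b]=0$ gives $3[v,R_{a\wedge b}(v)]=0$. So $R_{a\wedge b}\in N_2$.

For a root $\alpha$ of $\mathfrak l_1$, let $e_\alpha\in V^*$ and $f_\alpha\in V$ be Chevalley root vectors.

**Lemma 6.** Let $\{\alpha_i,\beta_i\}$ be disjoint pairs of roots of $\mathfrak l_1$ such that each $\beta_i-\alpha_i$ is a root. The values of $\sum R_{e_{\alpha_i}\wedge e_{\beta_i}}$ include root vectors for all $\pm(\beta_i-\alpha_i)$.

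*Proof.* Normalize roots to have square length 2. If $\gamma\ne\alpha,\beta$, then $(\alpha+\beta-2\gamma,\gamma)\le-2$. No weight of $\mathfrak l_0$ has this property, so $R_{e_\alpha\wedge e_\beta}(f_\gamma)=0$. If $\beta-\alpha$ is a root, then $R_{e_\alpha\wedge e_\beta}(f_\alpha)=[f_\alpha,e_\beta]\ne0$, and similarly at $f_\beta$. ∎

For $\mathfrak{spin}_{10}$, label the weights of $V^*$ by the even subsets $I\subset\{1,\dots,5\}$, with $I$ standing for $\frac12\sum_i\epsilon_i-\sum_{i\in I}\epsilon_i$. Take the pairs
$$(13,23),\quad(24,34),\quad(35,45),\quad(14,15),\quad(\varnothing,12).\tag{3}$$
Up to signs, their differences form a base of $D_5$. So Lemma 6 gives a full tensor $R^{(10)}$. Define $h_0$ by $\epsilon_i(h_0)=1$ for all $i$. Its eigenvalue on $I$ is $\frac52-|I|$, so $R^{(10)}$ involves only eigenvalues $\ge1$.

### 5.2 The algebra $\mathfrak e_6$

In (Q4), the 78 linear syzygies of the partial derivatives are given by $\mathfrak e_6$. Thus $N(-3)$ is the kernel of the second differential, and $\mathcal O_k(N)=\operatorname{Tor}_{2k}(S/I,\mathbb C)_{2k+3}$.

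Only $\mathcal O_3$ is non-zero, and it has dimension 650. The centre of $E_6$ acts trivially on it, since it is a subquotient of $(V^*)^{\otimes6}\otimes\mathfrak e_6$. Its irreducible constituents are therefore among the modules of dimension 1, 78 and 650. All three occur in $V\otimes V^*$.

Under $\mathfrak{so}_{10}\oplus\mathbb Ch_1$ we have $V^*=\mathbb C\oplus\mathbb C^{16}\oplus\mathbb C^{10}$, where $h_1$ acts by $4,1,-2$. The eigenvalues of $h=h_0+h_1$ on $V^*$ lie in $[-3,4]$. Hence those on $\mathcal O_3$ are at most 7.

Take the pairs (3) in $\mathbb C^{16}$, and also pair the unused weight $25$ with the weight of $\mathbb C$. Lemma 6 gives a full tensor involving only $h$-eigenvalues $\ge3$. Since $7<9$, Proposition 4 realizes it. It is not invariant, because these eigenvalues are positive.

### 5.3 The algebras $\mathfrak{gl}_5$ and $\mathbb C\oplus\mathfrak{spin}_{10}$

Let $\mathfrak g$ be one of these two algebras. Define $P$ by the exact sequence
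$$0\to N(-1)\to S(-1)\otimes\mathfrak g\to S\otimes V\to P\to0.\tag{4}$$
Then $\mathcal O_k(N)=\operatorname{Tor}_{2k-1}(P,\mathbb C)_{2k+1}$.

The highest weights $(\lambda,\lambda')$ of $(V^*,V)$ can be labelled $(\varpi_2,\varpi_3)$, respectively $(\varpi_5,\varpi_4)$. We claim that
$$P=\bigoplus_{j\ge0}V_{j\lambda+\lambda'}.\tag{5}$$
Since $V^*\otimes V=\mathfrak g\oplus V_{\lambda+\lambda'}$, the module $P$ maps onto the right side. By Kostant's theorem, applied to the ring $\bigoplus_{j,l}V_{j\lambda+l\lambda'}$, the kernel is generated in degree 2. By (4) and (Q2), $\dim P_2$ is $550-250+15=315$, respectively $2176-736=1440$. These are the dimensions of $V_{2\lambda+\lambda'}$, which proves (5).

Let $X\subset\mathbb PV$ be the closed orbit, of dimension 6, respectively 10. By (5), $P=\bigoplus_jH^0(X,\mathcal E(j))$ for an irreducible homogeneous bundle $\mathcal E$.

On the positive roots $\alpha$ not orthogonal to $\lambda$ we have $(\lambda,\alpha)=1$. On these roots $(\lambda'+\rho,\alpha)$ takes exactly the values $1,\dots,s$, where $s=5$, respectively 8. By Bott's theorem, $\mathcal E(j)$ has only $H^0$ for $j\ge0$, no cohomology for $-s\le j<0$, and only top cohomology for $j<-s$. Thus $P$ is Cohen–Macaulay of regularity $\dim X-s$.

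**The case $\mathfrak{gl}_5$.** The regularity is 1, so $N$ is unobstructed. By A1, the space $K=N_2$ contains a tensor whose values generate $\mathfrak{sl}_5$. It also contains $v\mapsto e\otimes(v\wedge v)$, for $e\in\mathbb C^5$, where $\Lambda^4\mathbb C^5\cong(\mathbb C^5)^*$. This tensor has non-zero trace. A general element of $K$ is therefore full and non-invariant. This realizes A7.

**The case $\mathbb C\oplus\mathfrak{spin}_{10}$.** Let $k:S^2V\to\mathbb C^{10}$ be the invariant map. It satisfies the Fierz identity $k(v)\cdot v=0$. Hence the Clifford products $R_u(v)=u\cdot k(v)$, for $u\in\mathbb C^{10}$, lie in $N_2$. The trace of $R_u$ is a non-zero multiple of $(u,k(v))$.

Since $\dim P_3=6930$, sequence (4) gives $\dim N_2=136\cdot46-816\cdot16+6930=130$. The module $\Lambda^2V^*$ is irreducible of dimension 120. Therefore
$$N_2=\Lambda^2V^*\oplus\mathbb C^{10},\qquad N_2(\mathfrak{spin}_{10})=\Lambda^2V^*.\tag{6}$$

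We have $V^*\otimes\mathbb C^{10}=V_{144}\oplus V$, where $V_{144}$ is the Cartan product and $V=\{k(w,\cdot):w\in V\}$. We claim that the Koszul map
$$\Lambda^2V^*\otimes\mathbb C^{10}\to V^*\otimes V_{144}\tag{7}$$
is injective. An element of its kernel is a skew map of the form $k(A\cdot,\cdot)$, with $A\in\operatorname{End}V$. Then $A$ is skew for every form $(u,k(\cdot,\cdot))$, so it commutes with all Clifford products $u\cdot u'$. Thus $A$ is scalar, and hence zero.

The resolution of $P$ has length 5, so $\mathcal O_k(N)=0$ for $k\ge4$. Its dual resolves the Cohen–Macaulay module $P^\vee=\operatorname{Ext}^5_S(P,S)(-7)$. Local duality gives $P^\vee_j=H^{10}(X,\mathcal E(-9-j))^*$. By Bott's theorem, $P^\vee$ begins with $P^\vee_0=\mathbb C^{10}$, and $P^\vee_1$ is irreducible of dimension 144.

The multiplication $V^*\otimes P_0^\vee\to P_1^\vee$ is non-zero because $P^\vee$ has positive depth. Consequently $\mathcal O_2(N)^*=\operatorname{Tor}_2(P^\vee,\mathbb C)_2$ is the kernel of (7), which is zero. Also $\mathcal O_3(N)=(P_0^\vee)^*=\mathbb C^{10}$.

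The eigenvalues of $h_0$ on $\mathbb C^{10}$ are $\pm1$, so Proposition 4 applies with $c=1$. Choose $u\ne0$ with $h_0u=u$. For general $t$, the tensor $R^{(10)}+tR_u$ is full and non-invariant. This realizes $\mathbb C\oplus\mathfrak{spin}_{10}$.

### 5.4 The algebra $\mathfrak{spin}_{10}$

Take $t=0$ in the last construction. The form $\operatorname{tr}\Omega$ is closed and vanishes at the origin. Suppose that it is non-zero. By (6), its lowest term is a closed element of $\Lambda^j\otimes\mathbb C^{10}$ with $j\ge2$, where $\mathbb C^{10}\subset S_2$ is spanned by the components of $k$.

The operators $\partial/\partial\xi^i$ anticommute with $d$. Applying them gives a non-zero closed element with $j=2$. Multiplication $V^*\otimes\mathbb C^{10}\to S_3$ is injective on the Cartan product, so this contradicts the injectivity of (7).

Thus $\operatorname{tr}\Omega=0$. The holonomy algebra is $\mathfrak{spin}_{10}$, and $\nabla R\ne0$.

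## 6. Restrictions when $\mathfrak g_s$ is simple

Suppose that $N_2(\mathfrak g)\ne0$. If $\mathfrak g_s$ has a non-constant invariant, its generic stabilizer is non-zero by Lemma 3(b). Otherwise $G$ has a dense orbit. In both cases $\mathfrak g_s$ appears in (Q3).

By Lemma 3(b), the only centre not allowed by our table that needs consideration is that of $\mathfrak{gl}_n$ on $\Lambda^2\mathbb C^n$, for $n\ge7$. Let $v$ have rank 4 and support $F$. Then $R(v)$ preserves $F$ and has trace zero on it. By Lemma 3(a), it acts as zero on $\Lambda^2(\mathbb C^n/F)$. Thus the quadratic form $\operatorname{tr}R$ vanishes on all sums of two decomposable vectors, and so it is zero.

From now on $\mathfrak g=\mathfrak g_s$.

### 6.1 $\mathfrak f_4$, and $\mathfrak{sp}_{2n}$ on $\Lambda^2_0$ for $n\ge4$

Here $V$ is the traceless part of a Jordan algebra of Hermitian matrices, of size 3, respectively $n$. Write $V=\mathfrak c\oplus\bigoplus_{i<j}V_{ij}$, with $\mathfrak c$ the diagonal part. The set $G\mathfrak c$ is dense, and $\mathfrak gX=\bigoplus_{x_i\ne x_j}V_{ij}$ for $X\in\mathfrak c$.

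Any $R\in N_2$ maps $\mathfrak c$ into its pointwise stabilizer, which is $\mathfrak{so}_8$, respectively $\mathfrak{sl}_2^{\oplus n}$. By Lemma 3(a), $R(X)$ annihilates $V_{ij}$ when $x_i=x_j$.

For $\mathfrak f_4$, the quadratic map $R|_{\mathfrak c}$ therefore vanishes on three hyperplanes. For $\mathfrak{sp}_{2n}$, its $i$-th component vanishes on $n-1\ge3$ hyperplanes. So $R|_{\mathfrak c}=0$ for every $R\in N_2$. Since $N_2$ is $G$-stable, $N_2=0$.

### 6.2 $\Lambda^3\mathbb C^7$, $\Lambda^3\mathbb C^8$, $\mathfrak{spin}_{14}$ and $\mathfrak{spin}_{13}$

Since $\mathfrak{spin}_{13}\subset\mathfrak{spin}_{14}$, it suffices to treat the first three. We use the same letter for a weight vector and its weight.

If $N_2\ne0$, its values span $\mathfrak g$. So there are weight vectors $R,u,u'$ with $0\ne H=R(u,u')\in\mathfrak t$. Call a weight $w$ *far* if neither $w-u$ nor $w-u'$ is a root or zero. For far $w$ we have $R(u,w)=R(u',w)=0$, so (1) gives $w(H)=0$. Similarly, $u(H)=u'(H)=0$ if $u-u'$ is neither a root nor zero. We show that $H=0$, a contradiction.

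For $\Lambda^3\mathbb C^n$, weights are triples. A triple is far if it meets each of $u,u'$ in at most one index.

- Suppose that $u,u'$ are disjoint. The far triples $ijk$ with $i\in u$, $j\in u'$ and $k\notin u\cup u'$ show that $H$ is constant on $u$ and on $u'$. Both constants vanish because $u(H)=u'(H)=0$. Then every $H_k$ vanishes too.
- Otherwise choose two indices $a,b\notin u\cup u'$. All triples $iab$ are far. Together with $\operatorname{tr}H=0$, this gives $H_i=0$ for $i\ne a,b$, and $H_a=-H_b$. Some triple containing $a$ but not $b$ is far, so $H=0$.

For $\mathfrak{spin}_{14}$, label weights by even subsets of $\{1,\dots,7\}$ as in §5.1. Using the Weyl group, assume that $u=\varnothing$ and $|u'|=2r$. A 4-element set $w$ is far if $|w\cap u'|\le r$.

The sets with $|w\cap u'|=r$ show that $H$ has a constant value $x$ on $u'$ and a constant value $y$ off $u'$. For these sets $2w(H)=-y$, so $y=0$. This settles $r=0$. If $r=1$, a 4-element set disjoint from $u'$ gives $x=0$. If $r\ge2$, then $u(H)=0$ gives $x=0$.

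### 6.3 $\mathfrak{sl}_2$, $\mathfrak e_7$, $\mathfrak{spin}_{12}$ and $\mathfrak{spin}_{11}$

Let $\mathfrak g\subset\mathfrak{sp}(V,\sigma)$ have moment map $\mu$. By (1), the tensor $\sigma(R(\cdot,\cdot)\cdot,\cdot)$ has Young symmetry $(2,2)$, so it is symmetric in its two pairs of arguments. Hence $R=\beta\circ\mu$ for a self-adjoint $\beta\in\operatorname{End}\mathfrak g$.

For any such $\beta$, the field $\beta(\mu(v))v$ is a non-zero multiple of the symplectic gradient of $(\beta\mu,\mu)$. Thus **$N_2$ is the space of quadratic forms on $\mathfrak g$ that vanish on $\mu(V)$.**

For $\mathfrak{sl}_2$ on $\mathbb C^2$, this space is one-dimensional, so there are no linear syzygies.

For $\mathfrak e_7$ and $\mathfrak{spin}_{12}$, let $u,u'$ have opposite weights $\pm\lambda$. Then $\mu(u)=\mu(u')=0$, and $\mu(u,u')$ is a non-zero multiple of $\lambda\in\mathfrak t$.

**The case $\mathfrak e_7$.** The weights are $\pm\lambda_1,\dots,\pm\lambda_{28}$, with $(\lambda_i,\lambda_j)^2=\frac14+2\delta_{ij}$. This matrix is invertible, so the $\lambda_i^2$ form a basis of $S^2\mathfrak t$. A quadratic form vanishing on $\mu(V)$ therefore vanishes on every Cartan subalgebra. Hence $N_2=0$.

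**The case $\mathfrak{spin}_{12}$.** A general spinor is a sum of two pure spinors whose isotropic subspaces $L,L'$ are complementary [SK]. Its moment is a multiple of the operator $J$ equal to $1$ on $L$ and $-1$ on $L'$.

The module $S^2\mathfrak{so}_{12}$ is the sum of the Cartan square, $\Lambda^4\mathbb C^{12}$, $S^2_0\mathbb C^{12}$ and $\mathbb C$. The only zero component of $J\otimes J$ is the one in $S^2_0\mathbb C^{12}$. Hence
$$N_2=\{B\mu+\mu B:\ B\in S^2_0\mathbb C^{12}\}.$$
So $\mathfrak{spin}_{12}$ is skew-Berger, and it has no non-zero invariant tensor in $N_2$.

A linear syzygy is a linear map $B:V\to S^2_0\mathbb C^{12}$ such that $B(v)$ anticommutes with $\mu(v)$. Restrict this condition to the plane spanned by pure spinors $u,u'$ as above. It shows that $B(u)$ anticommutes with $J$, so $B(u)L\subset L'$. Varying $L'$ gives $B(u)L=0$, for every pure spinor $u$.

Now let $0\ne f\in L'$, and choose $f'\in L'$ independent of $f$. The transformation $\exp(t\,f\wedge f')$ sends $u$ to a pure spinor $u+tu_1$, and sends a suitable $e\in L$ to $e+tf$. Thus $B(u+tu_1)(e+tf)=0$ for all $t$. This gives $B(u_1)f=0$ and $B(u)f=-B(u_1)e$. By symmetry of $B(u_1)$,
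$$(B(u)f,f)=-(e,B(u_1)f)=0.$$
Hence $B(u)=0$. Pure spinors span $V$, so there are no linear syzygies.

**The case $\mathfrak{spin}_{11}$.** This is the stabilizer in $\mathfrak{spin}_{12}$ of a non-null vector $e$. We need $(B\mu+\mu B)e=0$ for all $\mu\in\mathfrak{so}_{12}$. This forces $Be=ce$ and $B=-c$ on $e^\perp$. As $B$ is traceless, $N_2=0$.

### 6.4 $\mathfrak{spin}_9$

By (6), $N_2(\mathfrak{spin}_{10})\cong\Lambda^3\mathbb C^{10}$. Let $k(v)$ and $\Sigma(v)$ be the components of $v^2$ in $S^2V=\mathbb C^{10}\oplus\Lambda^5_+\mathbb C^{10}$. By Schur's lemma, the tensor attached to a 3-form $\eta$ is
$$R_\eta(v)=a\,\iota_{k(v)}\eta+b\,\iota_\eta\Sigma(v),\qquad(a,b)\ne(0,0).$$

For general $v$, the vector $k=k(v)$ is null and the stabilizer is $\mathfrak{spin}_7\ltimes\mathbb C^8$ [SK]. Here $\mathfrak{spin}_7$ acts irreducibly on $W=\langle k,k'\rangle^\perp$, where $k'$ is null and $(k,k')=1$. Invariance gives $\Sigma(v)=k\wedge\Phi$, with $\Phi$ a non-zero multiple of the Cayley form on $W$.

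For $\eta=k'\wedge F$ with $F\in\Lambda^2W$, we get $aF\pm b\,\iota_F\Phi\in\mathfrak{spin}_7$. Both $F\mapsto F$ and $F\mapsto\iota_F\Phi$ are bijections of $\Lambda^2W$. Therefore $a\ne0$ and $b\ne0$.

Suppose that all values of $R_\eta$ annihilate a non-null vector $e$. Then $\iota_e\eta=0$, and $e\wedge\eta$ contracts to zero with all of $\Lambda^5_+\mathbb C^{10}$. Since $\Lambda^4\mathbb C^{10}$ is irreducible, $e\wedge\eta=0$. Hence $\eta=0$, and $N_2(\mathfrak{spin}_9)=0$.

This excludes every algebra in (Q3) that is not in our table.

## 7. Restrictions when $\mathfrak g_s$ is not simple

Write $\mathfrak g_s=\mathfrak a\oplus\mathfrak b$ and $V=\operatorname{Hom}(W,U)$, with $\mathfrak a\subset\mathfrak{sl}(U)$ and $\mathfrak b\subset\mathfrak{sl}(W)$ irreducible. Put $n=\dim U\ge m=\dim W\ge2$. Choose the splitting with $m\ge3$ if possible. Otherwise $m=2$, and $\mathfrak a$ is simple or equals $\mathfrak{so}_4$. The case $n=m=2$ is $\mathfrak{so}_4$, so assume $n\ge3$.

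Write $R\in N_2$ as a pair $(A(v),B(v))$ with $A(v)v=vB(v)$. The pair is defined up to adding the same scalar to both entries. We use the following observation, and its transpose.

$(*)$ *If $m\ge3$, a covector $c(v)$ of degree $\le2$ that annihilates all columns of $v$ is zero.*

Indeed, each component of $c$ that is homogeneous in every column is independent of some column, and annihilates that column.

**Lemma 7.** There is a linear map $C:V\to\operatorname{Hom}(U,W)$ such that
$$R(v)=(vC(v)+A'(v),\ C(v)v).$$
Here $A'=0$ if $m\ge3$. If $m=2$, then $A'(v)=\phi(v_1,v_2,\cdot)$ for some $\phi\in\Lambda^3U^*\otimes U$.

*Proof.* Apply (1) to three vectors $u_i\otimes\alpha_i$ with the $u_i$ independent, and evaluate at $w\in\bigcap\ker\alpha_i$. This gives
$$\alpha_3\big(B(u_1\otimes\alpha_1,u_2\otimes\alpha_2)w\big)=0.$$
By continuity, this holds for all $u_1,u_2$.

The tensors $\alpha_1\otimes\alpha_2\otimes\alpha_3\otimes w$ with all $\alpha_i(w)=0$ span the traceless tensors, since their span is $GL(W)$-stable and contains all traceless highest weight vectors. So the displayed multilinear form is a sum of three terms, each with a factor $\alpha_i(w)$. This says that $B(v)=C(v)v+f(v)I$.

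After subtracting $(vC+fI,\,Cv+fI)$, we are left with $A'(v)v=0$. If $m\ge3$, use $(*)$. If $m=2$, the proof of $(*)$ shows that $A'$ is bilinear in the two columns. It annihilates both, so it is given by an alternating map. ∎

**Lemma 8.** Let $\mathfrak a\ne\mathfrak{sl}(U)$ and $\varepsilon=\pm1$. Suppose that $t\ne0$ is a bilinear form on $U$ such that all operators
$$u_1\otimes t(u_2,\cdot)+\varepsilon\,u_2\otimes t(u_1,\cdot)\tag{8}$$
lie in $\mathbb C\oplus\mathfrak a$. Then either $\varepsilon=-1$ and $\mathfrak a=\mathfrak{so}(U,t)$, or $\varepsilon=1$ and $\mathfrak a=\mathfrak{sp}(U,t)$.

*Proof.* Choose $u$ in the highest weight orbit with $t(\cdot,u)\ne0$. Applying (8) to $u$ shows that $\mathfrak au\supset\ker t(\cdot,u)$. So the closed orbit is $\mathbb PU$ or a hypersurface. In the first case $\mathfrak a$ is symplectic, by the classification of groups transitive on projective space. In the second case the hypersurface is a quadric, by Kostant's theorem. Either way, $\mathfrak a$ preserves a non-degenerate form $b$, skew or symmetric.

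Each operator $A$ in (8) satisfies $b(Az,z')+b(z,Az')=0$ whenever $z\perp z'$. Let $z\ne0$ be null and let $u_2\perp z$. If $b$ is symmetric, take $z'=z$ and $b(u_1,z)=1$. If $b$ is skew, take $z'\perp z,u_2$ independent of $z$, and $u_1\perp z$ with $b(u_1,z')=1$. Both choices give $t(u_2,z)=0$.

Thus $t(\cdot,z)\in\mathbb Cb(\cdot,z)$ on the null cone. That cone is irreducible and spans $U$, so $t$ is a multiple of $b$. The operators (8) then span either all skew-adjoint or all self-adjoint operators. Only the first possibility lies in $\mathbb C\oplus\mathfrak a$. ∎

Put $t_{\alpha\alpha'}(u,z)=\alpha(C(u\otimes\alpha')z)$. Polarize $vC(v)$ at $u_1\otimes\alpha$ and $u_2\otimes\alpha'$, and take the symmetric or skew part in $\alpha,\alpha'$. Up to a constant, the result is (8) with
$$t=t_{\alpha\alpha'}+\varepsilon\,t_{\alpha'\alpha}.$$
For $m=2$, the term $\phi$ contributes only to the skew part.

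### 7.1 The case $m\ge3$

If both factors are special linear, Lemma 3(b) excludes a centre when $n=m$, and the remaining algebras are in A. Otherwise assume $\mathfrak a\ne\mathfrak{sl}(U)$; the argument is symmetric in the two factors.

If $N_2\ne0$, Lemma 8 shows that $\mathfrak a$ is $\mathfrak{so}(U,b)$ or $\mathfrak{sp}(U,b)$. It also shows that every tensor has the form
$$R_\kappa(v)=(v\kappa v^Tb,\ \kappa v^Tbv),$$
where $\kappa\in W\otimes W$ has symmetry opposite to that of $b$. Both entries are traceless, so a skew-Berger algebra of this type has no centre.

If also $\mathfrak b\ne\mathfrak{sl}(W)$, apply the same argument to $\mathfrak b$. Then $\mathfrak b$ is orthogonal or symplectic, and $\kappa$ is a multiple of its invariant tensor. We get $\mathfrak{so}\oplus\mathfrak{sp}$ with $\dim N_2=1$, so there are no linear syzygies.

If $\mathfrak b=\mathfrak{sl}(W)$, every $\kappa$ is allowed. This gives the two families in C. They are skew-Berger, and $N_2$ is $\Lambda^2W$ or $S^2W$, which has no invariants.

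A linear syzygy for these families is a linear map $\kappa(v)$ with $\kappa(v)v^Tbv=0$. By $(*)$, $\kappa(v)v^T=0$. By the transpose of $(*)$, $\kappa=0$.

### 7.2 The case $m=2$

If $\mathfrak a$ is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$, a skew-Berger algebra is in A, by Lemma 3(b). Exclude these cases. Lemma 8 with $\varepsilon=1$ then gives $t_{\alpha\alpha'}=\det(\alpha,\alpha')\,t$ for a bilinear form $t$.

Let $q$ be the symmetric part of $t$. Subtract a scalar to make $B$ traceless. Then $A$ becomes a skew map $\Lambda^2U\to\mathbb C\oplus\mathfrak a$, evaluated on the two columns, and
$$B(v)=\begin{pmatrix}q(v_1,v_2)&q(v_2,v_2)\\-q(v_1,v_1)&-q(v_1,v_2)\end{pmatrix},\qquad A(w,u)u=q(u,u)w-q(w,u)u.\tag{9}$$
If $\mathfrak g$ is skew-Berger, the $\mathfrak a$-module $Q$ of forms $q$ that occur is non-zero. By (9), $(\mathbb C\oplus\mathfrak a)u=U$ whenever $q(u,u)\ne0$.

**Suppose that $\mathfrak a$ has a non-constant invariant.** Choose an irreducible homogeneous one, $p$. It does not vanish anywhere on an open orbit. So every $q\in Q$ vanishes on $\{p=0\}$, and hence $Q=\mathbb Cp$.

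By complete reducibility there is an invariant tensor with $q=p$. If $\mathfrak a$ is simple, the values of this tensor span $\mathfrak g_s$. By (Q2), $\mathfrak a$ is therefore $\mathfrak{so}_n$, $\mathfrak g_2$ or $\mathfrak{spin}_7$. The Gram determinant and Lemma 3(b) exclude a centre.

Tensors with $q=0$ satisfy $A(w,\cdot)\in N_1(\mathfrak a)$. For $\mathfrak g_2$ and $\mathfrak{spin}_7$, (Q2) then gives $\dim N_2=1$. For $\mathfrak{so}_n$ we get $N_2=\mathbb CR_*\oplus\Lambda^4\mathbb C^n$. The module $SN_2$ is freely generated by $N_2$ for $\mathfrak g_2$, $\mathfrak{spin}_7$, $\mathfrak{so}_3$ and $\mathfrak{so}_4$. So these cases have no linear syzygies.

**Suppose that $\mathfrak a$ has no non-constant invariant.** By (Q3), $U$ is $\Lambda^2\mathbb C^k$ with $k\ge5$, or the half-spin module $\Lambda^{\rm even}\mathbb C^5$. In both cases $U$ contains weight vectors $e_{ij}$ for $i<j\le5$.

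Put $u=e_{12}$ and $u'=e_{34}$. They represent a general pair of points of the closed orbit, so $u\otimes u'$ generates $U\otimes U$. Hence some weight vector $(q,A)$ has $q(u,u')=1$. The operator $H=A(u,u')$ has weight zero, and (9) gives $Hu=u$ and $Hu'=-u'$.

For any other weight vector $z$, polarizing (9) gives
$$Hz+A(u,z)u'=-z,\qquad -Hz+A(u',z)u=-z.$$
For $z=e_{15},e_{25}$, the weight of $A(u,z)$ is not a root, so $Hz=-z$. Likewise $Hz=z$ for $z=e_{35},e_{45}$. The weight relation
$$(15)+(25)+(34)=(35)+(45)+(12)$$
now gives $-3=3$. So this case does not occur.

## 8. Conclusion

*Proof of Theorem 1.* Sections 4 and 5 realize every algebra in A with $\nabla R\ne0$, and realize every algebra in B. These algebras are therefore skew-Berger. The algebras in C are skew-Berger by §§6.3 and 7.1. Sections 6 and 7 show that there are no others.

Those sections also show that the algebras in B and C have no linear syzygies. By (Q1), they force $\nabla R=0$. The algebras in C have no non-zero invariant skew-curvature tensor, so by (Q1) they are not holonomy algebras. ∎

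*Proof of Corollary 2.* Necessity follows by complexifying the connection.

For sufficiency, use the spaces $K$ constructed for A1–A7, and $K=N_2$ for B. Every element of $K$ is realized. Each $K$ is either defined intrinsically or built from equivariant maps that are unique up to scale. It is therefore stable under the given complex conjugation. Its real points are Zariski dense, so it contains a real full tensor. The constructions of the connection then only solve linear equations with real coefficients. ∎
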